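# Odd cycles are extremal among graphs of large odd girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a sufficiently large odd integer, and let $G$ be an $n$-vertex graph with no odd cycle of length less than $k$. We prove that $G$ can be made bipartite by deleting at most $n^2/k^2$ edges, that some $\lfloor n/2\rfloor$ vertices span at most $n^2/(2k^2)$ edges, and that $\lambda_1+\lambda_n\le \frac{2n}{k}(1-\cos\frac\pi k)$. Balanced blow-ups of $C_k$ attain all three bounds. For large $k$ this answers questions of Erdős, of Bedenknecht, Mota, Reiher and Schacht, and of Abiad, Taranchuk and van Veluw. Using a theorem of Cai, Chen and Zhang, we also show that the maximum of $(\lambda_1+\lambda_n)/n$ over triangle-free graphs is $7/50$.

## 1. Introduction

Throughout, $k$ is odd and $\mathcal G_k$ is the class of graphs with no odd cycle of length less than $k$. We consider three measures of how far such a graph can be from bipartite.

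**Eigenvalues.** Let $\lambda_1$ and $\lambda_n$ be the extreme adjacency eigenvalues, and let $\gamma_k$ be the supremum of $(\lambda_1+\lambda_n)/n$ over $\mathcal G_k$. The cycle $C_k$ gives
$$\gamma_k\ge c_k:=\frac2k\Big(1-\cos\frac\pi k\Big)=\frac4k\sin^2\frac{\pi}{2k}\sim\frac{\pi^2}{k^3}.$$
Abiad, Taranchuk and van Veluw [2] proved $\gamma_k=O(k^{-1})$ and asked for the asymptotics. Yip [15] proved $\gamma_k=O(k^{-3}\log^3k)$. The best previous bound is Wang's $O(k^{-3}\log^2k)$ [14]. Wang also showed that Yip's moment constraints can give no better order, and obtained $12/((k-1)(k-2)(k-3))$ for regular graphs. The corresponding problem for the least signless Laplacian eigenvalue $q$ was raised in [1]. For $k=5$, Csikvári [7] proved $\gamma_5\le3-2\sqrt2\approx0.1716$, which Yip improved slightly.

**Deleting edges.** Erdős conjectured that every triangle-free graph can be made bipartite by deleting at most $n^2/25$ edges. More generally, he asked whether $n^2/k^2$ edges suffice in $\mathcal G_k$ [8]. Following work of Bollobás, Erdős, Simonovits and Szemerédi [5], Komlós [12] proved the bound $O(n^2/k^2)$. See also [11].

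**Sparse halves.** Erdős also conjectured that every triangle-free graph has $\lfloor n/2\rfloor$ vertices spanning at most $n^2/50$ edges. Bedenknecht, Mota, Reiher and Schacht [4] asked whether the bound $n^2/(2k^2)$ holds in $\mathcal G_k$. They proved it for graphs homomorphic to generalised Andrásfai graphs, and noted that blow-ups of $C_k$ attain it.

We solve all three problems exactly for large $k$, for every $n$ and with no assumption on the degrees.

**Theorem 1.** *There is $k_0$ such that the following hold for every odd $k\ge k_0$ and every $n$-vertex graph $G\in\mathcal G_k$.*

(a) *There is a vertex set $T$ such that $G-T$ is bipartite and $\sum_{x\in T}\deg x\le 2n^2/k^2$.*

(b) *$G$ can be made bipartite by deleting at most $n^2/k^2$ edges.*

(c) *Some $\lfloor n/2\rfloor$ vertices span at most $n^2/(2k^2)$ edges.*

(d) *$\lambda_1+\lambda_n\le c_kn$ and $q\le c_kn$. In particular, $\gamma_k=c_k$.*

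*In (a), (b) and (d), the extremal graphs are exactly the balanced blow-ups of $C_k$.*

The first half of the proof gives explicit, asymptotically sharp bounds.

**Theorem 2.** *For odd $k\ge29$, statements (a)–(c) hold with the bounds multiplied by $\frac{k+4}{k-28}$. For odd $k\ge7$, both inequalities in (d) hold with $c_k$ replaced by $\frac{\pi^2(k+4)}{k^2(k-2\pi)^2}$.*

Cai, Chen and Zhang [6, Theorem 1] gave a computer-assisted proof that every $n$-vertex triangle-free graph has $q\le7n/50$. This bounds $\lambda_1+\lambda_n$ for regular graphs. We remove the regularity assumption. Their theorem is used only for the following result.

**Theorem 3.** $\gamma_5=7/50$.

Some lower bound on $k$ is necessary in Theorem 1, since (d) fails for $k=5$ (the Higman–Sims graph) and $k=7$ (the folded 7-cube). We do not compute $k_0$, and we do not settle Erdős's two conjectures for $k=5$.

**Method.** We give each vertex a length inversely proportional to its degree, or to the square root of its degree, and take a shortest odd cycle. The size of its neighbourhood then controls the metric (Lemma 5). This extends the count of neighbours on a shortest odd cycle used by Andrásfai, Erdős and Sós [3]. We also use ball growing as in [11], recursive partial colouring as in [13], and the Max-Cut relaxation of [9]. Our use of distance functions from a circle is suggested by filling problems [10].

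## 2. Reductions

A *weighted graph* has positive vertex weights $w_x$, and its edge $xy$ has weight $w_xw_y$. Write
$$n=w(V),\qquad d_x=w(N(x)),\qquad \operatorname{vol}(S)=\sum_{x\in S}w_xd_x.$$
A weighted blow-up is *balanced* if its classes have equal weight. For a map $f$ from $V$ to a Euclidean space, put
$$\mathcal E(f)=\sum_{xy\in E}w_xw_y|f_x+f_y|^2 .$$
Define
$$\tau(G)=\min_{G-T\text{ bipartite}}\operatorname{vol}(T),\qquad q(G)=\min_{f\ne0}\frac{\mathcal E(f)}{\sum_xw_x|f_x|^2},\qquad \sigma(G)=\min_{|f_x|\equiv1}\mathcal E(f).$$
The dimension of the target is unrestricted, and it does not affect $q$. For unit weights, $q$ is the least signless Laplacian eigenvalue. Clearly $nq\le\sigma$. Testing with the indicator of $x$ gives $q\le d_x$.

**Statement (a) implies (b) and (c).** Let $G$ be unweighted, and partition $V$ as $P\cup Q\cup T$ with $P,Q$ independent. Assigning each vertex of $T$ to a random side leaves at most $\operatorname{vol}(T)/2$ edges inside the sides on average. This gives (b).

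For (c), we may assume $|P|,|Q|<n/2$. Choose $\alpha\in(0,1)$ with
$$|P|+\alpha|T|=|Q|+(1-\alpha)|T|=n/2.$$
Extend each of $P,Q$ to size $\lfloor n/2\rfloor$ by a uniformly random subset of $T$. The expected numbers of edges spanned are at most $\alpha e(P,T)+\alpha^2e(T)$ and $(1-\alpha)e(Q,T)+(1-\alpha)^2e(T)$. Their average with coefficients $1-\alpha$ and $\alpha$ is
$$\alpha(1-\alpha)\big(e(P,T)+e(Q,T)+e(T)\big)\le\operatorname{vol}(T)/4 .$$

**Lemma 4.** *Let $c>0$, and suppose that $q\le cn$ for every weighted graph in $\mathcal G_k$. Then every unweighted $G\in\mathcal G_k$ has $\lambda_1+\lambda_n\le cn$. Equality implies $q(G)=cn$.*

*Proof.* Choose nonnegative weights $w$ on $G$ of sum $1$ that maximise $\sigma$, and temporarily delete the vertices of weight zero. Let $A$ be the adjacency matrix. For any positive weights, semidefinite duality gives
$$\sigma=w^{\mathsf T}Aw+\min_{X\succeq0,\ X_{xx}=w_x^2}\langle A,X\rangle=\max_{Z\text{ diagonal},\ A+Z\succeq0}w^{\mathsf T}(A-Z)w .$$
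The maximum is attained because the primal problem is strictly feasible. Fix an optimal $Z$.

The constraint on $Z$ does not involve $w$. Hence $w$ maximises the quadratic form of $A-Z$ among positive vectors of sum $1$. It follows that $(A-Z)w=\sigma\mathbf 1$, that is, $Z_{xx}w_x=d_x-\sigma$. For real $f$ and $g_x=w_xf_x$ we obtain
$$0\le g^{\mathsf T}(A+Z)g=\mathcal E(f)-\sigma\sum_xw_xf_x^2 .$$
Thus $\sigma\le q\le c$. By homogeneity, $\sigma\le c(\sum_x v_x)^2$ for all nonnegative weights $v$ on $G$.

Now let $v$ be a nonnegative unit eigenvector for $\lambda_1$, and use it as the weight. For any unit vectors $f_x$,
$$\mathcal E(f)=\lambda_1+2\sum_{xy\in E}\langle v_xf_x,v_yf_y\rangle\ge\lambda_1+\lambda_n .$$
Therefore $\lambda_1+\lambda_n\le c(\sum v_x)^2\le cn$. Equality forces $v$ to be constant. Then $G$ is regular and $q(G)=\lambda_1+\lambda_n$. ∎

*Proof of Theorem 3.* Let $H$ be triangle-free with integer weights, and blow up each $x$ into $w_x$ vertices. The signless Laplacian of the blow-up preserves the space of functions constant on classes, where its least eigenvalue is $q(H)$. On the orthogonal complement, its eigenvalues are among the numbers $d_x\ge q(H)$. So [6] gives $q(H)\le\frac7{50}w(H)$.

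By homogeneity and continuity this holds for all weights, and Lemma 4 gives $\gamma_5\le7/50$. The Higman–Sims graph has $n=100$, $\lambda_1=22$ and $\lambda_n=-8$, so equality holds. ∎

## 3. A metric defined by the degrees

Let $G\in\mathcal G_k$ be a non-bipartite weighted graph, with $k\ge7$, and let $p\in\{1,2\}$. For $D>0$ put
$$t_x=\min\{2,(D/d_x)^{1/p}\},$$
with $t_x=2$ if $d_x=0$. Regard each edge $xy$ as a segment of length $(t_x+t_y)/2\le2$. Its *marked point* is the point at distance $t_x/2$ from $x$ and $t_y/2$ from $y$ along the segment. Write $\varrho$ for the resulting path metric and $\operatorname{dist}$ for ordinary graph distance.

The length of a cycle is the sum of $t_x$ over its vertices. The least length of an odd cycle is continuous in $D$, tends to $0$ as $D\to0$, and is at least $2k$ for large $D$. **Fix $D$ so that this least length is exactly $k$**, and let $C$ be an odd cycle attaining it. Let $U\supseteq V(C)$ be the set of vertices with a neighbour on $C$, and put
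$$s=w(U),\qquad u=n-s .$$

The bipartite double cover $\widetilde G$ has vertices $(x,\pm)$, with $(x,+)$ adjacent to $(y,-)$ when $xy\in E$. It inherits weights and lengths. Let $z\mapsto\bar z$ be the involution exchanging the two lifts of each point. A path from $z$ to $\bar z$ projects onto a set containing an odd cycle. Hence $\varrho(z,\bar z)\ge k$ for all points, and $\operatorname{dist}(v,\bar v)\ge k$ for all vertices.

The cycle $C$ lifts to a cycle $\widetilde C$ with an arc-length parametrisation $\zeta:\mathbb R/2k\mathbb Z\to\widetilde C$ satisfying $\zeta(a+k)=\overline{\zeta(a)}$. We have
$$\varrho(\zeta(a),\zeta(b))=|a-b|\qquad\text{for }|a-b|\le k,\tag{1}$$
because a shortcut would give $\varrho(\zeta(a),\zeta(a+k))<k$. It follows that distances in $G$ between points of $C$ are also arc distances.

**Lemma 5.** *For every vertex $x$ we have $\ d_xt_x^p\le D\le 2s(k+4)/k^2$.*

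*Proof.* The first inequality is immediate.

For $x\in U$, the neighbours of $(x,+)$ on $\widetilde C$ have pairwise $\varrho$-distance at most $4$. By (1), and since $2k>12$, they lie in an arc of length at most $4$. Choose $a$ uniformly, and call $x$ *exceptional* if this arc contains $\zeta(a)$ or $\zeta(a+k)$. This has probability at most $4/k$. Fix $a$ such that $\zeta(a)$ is not a vertex and the exceptional vertices have total weight at most $4s/k$.

Let $P$ be the path on the vertices of $\widetilde C$ with parameters in $(a,a+k)$. It contains exactly one lift of each vertex of $C$. If $x$ is not exceptional, at most one lift of $x$ has neighbours on $P$.

Let $y_0$ be the first vertex of $P$. The last vertex is adjacent to $\bar y_0$, so its graph distance from $y_0$ is at least $k-1$. We can therefore choose $y_i\in P$ with $\operatorname{dist}(y_0,y_i)=i$ for $0\le i<k$. Since $\widetilde G$ is bipartite, each of its vertices is adjacent to at most two of the $y_i$. Hence
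$$\sum_id_{y_i}\le2s+2\cdot 4s/k .$$

On the other hand, $t_y\ge1+(1-d_y/D)/p$, by convexity of $\xi\mapsto \xi^{-1/p}$ and because $2\ge1+1/p$. As $\sum_it_{y_i}\le k$, we get $\sum_id_{y_i}\ge kD$. The two bounds together prove the lemma. ∎

**Lemma 6.** *There is a map $F:\widetilde G\to\mathbb C$ that is $(\pi/k)$-Lipschitz for $\varrho$ and satisfies $F(\bar z)=-F(z)$ and $F(\zeta(b))=e^{\mathrm i\pi b/k}$.*

*Proof.* Put
$$F(z)=-\frac{\pi^2}{4k^2}\int_0^{2k}\min\{k,\varrho(z,\zeta(a))\}\,e^{\mathrm i\pi a/k}\,da .$$
The substitution $a\mapsto a+k$ gives $F(\bar z)=-F(z)$. The values on $\widetilde C$ follow from (1) and $\int_{-k}^k|a|e^{\mathrm i\pi a/k}\,da=-4k^2/\pi^2$. Finally, for every real $\phi$,
$$\operatorname{Re}\big(e^{-\mathrm i\phi}(F(z)-F(z'))\big)\le\frac{\pi^2}{4k^2}\,\varrho(z,z')\int_0^{2k}|\cos(\pi a/k-\phi)|\,da=\frac\pi k\,\varrho(z,z').\qquad∎$$

## 4. Proof of Theorem 2

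Bipartite graphs have $q=\tau=0$, so we may use the construction of Section 3.

### The eigenvalue bound

Take $p=2$ and $f_x=F(x,+)$. Every edge $xy$ satisfies
$$|f_x+f_y|^2\le\frac{\pi^2}{k^2}\Big(\frac{t_x+t_y}2\Big)^2\le\frac{\pi^2}{2k^2}(t_x^2+t_y^2).$$
Using $d_xt_x^2\le D$ and Lemma 6, we obtain
$$\mathcal E(f)\le\frac{\pi^2Dn}{2k^2},\qquad |f_x|\ge1-\frac{2\pi}k\quad\text{for }x\in U.\tag{2}$$
By Lemma 5,
$$q\le\frac{\pi^2Dn}{2k^2s(1-2\pi/k)^2}\le\frac{\pi^2(k+4)}{k^2(k-2\pi)^2}\,n .$$
Lemma 4 gives the same bound for $\lambda_1+\lambda_n$.

### The bound on $\tau$

Take $p=1$ and $k\ge29$. Let $o,o'$ be opposite points of $C$, and let $r,r'\in[12,k/2-2]$ satisfy $r+r'=k/2+10$. Partition the edges into three classes:

- $E_1$ consists of the edges whose marked point is within $\varrho$-distance $r$ of $o$;
- $E_2$ consists of the remaining edges whose marked point is within $\varrho$-distance $r'$ of $o'$;
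- $E_3$ consists of all other edges.

The graph formed by $E_1$ is bipartite. To see this, fix a lift $\tilde o$ of $o$. Each edge of $E_1$ has a lift with both ends within $r+1$ of $\tilde o$. As $2(r+1)<k$, a vertex has at most one such lift. The sign of this lift is therefore a proper 2-colouring. The same argument applies to $E_2$.

Let $X$ be the set of vertices incident with $E_3$, and let $G'=G[X\cup N(X)]$. If $\operatorname{dist}(x,C)\le2$, the marked point $z$ of any edge at $x$ has $\varrho(z,C)\le5$. Then $\varrho(z,o)+\varrho(z,o')\le r+r'$, so the edge is not in $E_3$. Consequently **$G'$ is disjoint from $U$**.

Let $I_x$ be the indicator of $|\varrho(o,x)-r|\le t_x/2$. Let $I_x'$ be the indicator of the event that $x\notin U$ and $|\varrho(o',x)-r'|\le t_x/2$. If $x$ meets $E_1$ and another class, then $I_x=1$. If $x$ meets both $E_2$ and $E_3$, then $I'_x=1$. So a vertex meeting $j$ classes has $j-1\le I_x+I'_x$.

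Take $T'$ attaining $\tau(G')$ and delete $T'\cap X$. This makes $E_3$ bipartite. The deleted volume is at most $\tau(G')$, because vertices of $X$ have the same degree in $G$ and $G'$.

Now properly 2-colour each of the three classes, and flip the three colourings independently at random. Delete every vertex that receives two different colours. The remaining graph is bipartite. A vertex meeting $j\ge1$ classes is deleted at this stage with probability at most $1-2^{1-j}\le(j-1)/2$. Thus
$$\tau(G)\le\tau(G')+\frac12\sum_xw_xd_x(I_x+I'_x).\tag{3}$$

Choose $r$ uniformly in $[12,k/2-2]$. Each indicator has expectation at most $2t_x/(k-28)$. Put $\eta=(k+4)/(k-28)$. Lemma 5 and the identity $s(s+2u)=n^2-u^2$ give
$$\tau(G)\le\mathbb E\,\tau(G')+\frac{D(s+2u)}{k-28}\le\mathbb E\,\tau(G')+\frac{2\eta}{k^2}(n^2-u^2).\tag{4}$$
Since $w(G')\le u$, induction on the number of vertices yields $\tau(G)\le2\eta n^2/k^2$. With Section 2, this proves Theorem 2. ∎

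## 5. Layerings

We prepare two lemmas for the exact result. Let $m\ge7$ be odd. An *$m$-layering* consists of a partition $(V_i)_{i\in\mathbb Z_m}$ of $V$, with empty classes allowed, and a set $B\subseteq V$. Every edge must either join some $V_i$ to $V_{i+1}$, or join some $V_i$ to $V_{i+3}$ and have an end in $B$. Edges of the second kind are called *long*.

Let $e_i$ be the weight of the edges between $V_i$ and $V_{i+1}$. Put
$$z_i=\operatorname{vol}\big(B\cap(V_{i-3}\cup\dots\cup V_{i+3})\big),\qquad a_i=\frac{e_{i-1}+e_i}2+3z_i,\qquad \Gamma=\Big(\prod_ia_i\Big)^{1/m}.$$

**Lemma 7.** *Every $m$-layering satisfies $\tau(G)\le2\Gamma$ and $\sigma(G)\le4m\sin^2(\frac{\pi}{2m})\,\Gamma$.*

*Proof.* Delete $V_i$ and $B\cap(V_{i-2}\cup\dots\cup V_{i+2})$. No remaining edge passes over $V_i$, so colouring $V_{i+1},\dots,V_{i+m-1}$ alternately is proper. The deleted volume is at most $e_{i-1}+e_i+2z_i\le2a_i$. Minimising over $i$ proves the first bound.

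Let $\kappa_i$ be $e_i$ plus three times the weight of the long edges spanning the gap between $V_i$ and $V_{i+1}$. Then $(\kappa_{i-1}+\kappa_i)/2\le a_i$, so the geometric mean $\kappa$ of the $\kappa_i$ is at most $\Gamma$. If some $\kappa_i=0$, then $G$ is bipartite and $\sigma=0$. Otherwise put $\xi_i=\sqrt{\kappa/\kappa_i}\,\sin\frac\pi{2m}$.

There are $\theta_i\ge0$ with $\sum\theta_i=\pi$ and $\sin(\theta_i/2)\le\xi_i$. This is clear if some $\xi_i\ge1$. Otherwise it follows from $\sum_i2\arcsin\xi_i\ge\pi$, which holds by convexity of $y\mapsto\arcsin e^y$.

Give the vertices of $V_j$ the value $f_j=(-1)^j\exp(\mathrm i(\theta_0+\dots+\theta_{j-1}))$. This is $m$-periodic in $j$, and $|f_j+f_{j+1}|\le2\xi_j$. The triangle and Cauchy–Schwarz inequalities give
$$|f_j+f_{j+3}|^2\le3\cdot4(\xi_j^2+\xi_{j+1}^2+\xi_{j+2}^2).$$
Hence $\sigma\le\sum_i4\kappa_i\xi_i^2=4m\kappa\sin^2\frac\pi{2m}$. ∎

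For a closed walk $W$, let $|W|$ be its number of steps and $|W|_J$ its number of visits to a vertex set $J$. A *winding function* is a real function $\omega$ on oriented edges such that $\omega_{yx}=-\omega_{xy}$ and the sum $\omega(W)$ along every closed walk is an integer congruent to $|W|$ modulo $2$.

**Lemma 8.** *Let $\omega$ be a winding function, $J\subseteq V$ and $0\le\varepsilon\le1$. Suppose that every closed walk satisfies*
$$m\,\omega(W)\le|W|+\varepsilon|W|_J.$$
*Then there is an $m$-layering with $B\subseteq J$ and $w(B)\le\varepsilon w(J)$.*

*Proof.* Put $\ell_{xy}=1+\frac\varepsilon2(\mathbf 1_J(x)+\mathbf 1_J(y))$. The arc costs $\ell_{xy}-m\omega_{xy}$ have no negative cycle. So there is a potential $g$ such that $\alpha_{xy}:=m\omega_{xy}+g_y-g_x\le\ell_{xy}$. By antisymmetry, $|\alpha_{xy}|\le\ell_{xy}$.

The numbers $\alpha_{xy}-1$ sum to $0$ modulo $2$ along every closed walk. Hence $\alpha_{xy}\equiv1+b_y-b_x\pmod 2$ for some $b:V\to\mathbb R/2\mathbb Z$. Add a uniformly random constant to $b$, and take representatives in $[0,2)$.

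Then $\delta_{xy}=\alpha_{xy}+b_x-b_y$ is an odd integer with $|\delta_{xy}|<\ell_{xy}+2\le4$. Its sum along every closed walk is a multiple of $m$. So there is $h:V\to\mathbb Z_m$ with $h_y-h_x\equiv\delta_{xy}$, and we put $V_i=h^{-1}(i)$.

Let $B$ consist of the $x\in J$ with $b_x\in[0,\varepsilon]\cup[2-\varepsilon,2)$. If $|\delta_{xy}|=3$, then $x$ or $y$ lies in $J$, and $|b_x-b_y|\ge2-\varepsilon$. So the edge has an end in $B$. Finally $\mathbb E\,w(B)=\varepsilon w(J)$, so some outcome is as required. ∎

## 6. Proof of Theorem 1

Scale the weights so that **$n=k$**. Call a weighted graph $G\in\mathcal G_k$ *critical* if it is of one of the following types.

- **Type 1:** $\tau(G)\ge2$, while $\tau(H)\le2w(H)^2/k^2$ for every proper induced subgraph $H$.
- **Type 2:** $q(G)\ge4\sin^2\frac{\pi}{2k}$.

**Proposition 9.** *For sufficiently large $k$, every critical graph is a balanced blow-up of $C_k$.*

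This implies Theorem 1, as follows. By Lemma 7, balanced blow-ups have $\tau\le2n^2/k^2$ and $q\le\sigma/n\le c_kn$. The proposition gives strict inequalities for all other weighted graphs in $\mathcal G_k$, using induction on the number of vertices in the case of $\tau$. Section 2 then gives (a)–(d), and shows that no other graph is extremal in (a), (b) or (d).

Conversely, an unweighted balanced blow-up has $q=\lambda_1+\lambda_n=c_kn$. It has $(n/k)^k$ cycles of length $k$, and each edge lies in $(n/k)^{k-2}$ of them. So it is extremal in (b), and hence in (a).

We now prove the proposition. Let $G$ be critical of type $p$. It is not bipartite, and we use the metric of Section 3 with this $p$. All asymptotic notation refers to $k\to\infty$ and is uniform in $G$.

### Step 1. We have $u=O(\sqrt k)$ and $D\ge1$

*Type 1.* Let $M=\{x\notin U:\varrho(x,C)\le0.4k\}$. In the construction leading to (4), also choose $o$ uniformly on $C$, independently of $r$.

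Let $x\in M$. With probability $0.04$, the point $o$ is within $0.02k$ of a fixed nearest point of $C$ to $x$. With probability at least $0.1$, we have $r\ge0.43k$. When both events occur, all edges at $x$ and at its neighbours lie in $E_1$, so $x\notin G'$. Thus
$$\mathbb E\,w(G')^2\le u\,\mathbb E\,w(G')\le u^2-u\,w(M)/250.$$
Criticality and (4) now give
$$u\,w(M)\le250(\eta-1)k^2=O(k).\tag{5}$$

Next apply (3) with $o$ uniform on $C$ and $r$ independently uniform in $[k/6,k/3]$.

- Outside $U\cup M$, both indicators vanish.
- For $x\in M$, we have $\mathbb E(I_x+I_x')\le12t_x/k$.
- For $x\in U$, the distance $\varrho(o,x)$ is within $2$ of a variable uniform on $[0,k/2]$. So $\mathbb E I_x\le(6t_x/k)(1/3+O(1/k))$.

Therefore
$$2\le\frac{2u^2}{k^2}+\frac Dk\Big((1+O(1/k))s+6w(M)\Big).$$
Use Lemma 5 and $k^2-u^2=s(s+2u)$, and divide by $s$. This gives $2u\le7w(M)+O(1)$. Multiplying by $u$ and using (5), we get $u=O(\sqrt k)$. The first inequality in (4) then gives $D\ge2-o(1)$.

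*Type 2.* Let $f_x=F(x,+)$. Criticality, (2) and Lemma 5 give $\sum_xw_x|f_x|^2\le(1+O(1/k))s$. By the second part of (2), the set $M=\{x\notin U:|f_x|\ge1/4\}$ has weight $O(s/k)$.

Let $\Psi(z)=\min\{1,(4|z|-2)_+\}\,z/|z|$, with $\Psi(0)=0$. This map is odd and $4$-Lipschitz. Let $K_x$ be its Lipschitz constant on the closed disc of radius $2\pi/k$ about $f_x$. Then $K_x\le1+O(1/k)$ on $U$, $K_x\le4$ on $M$, and $K_x=0$ elsewhere. Every edge satisfies
$$|\Psi(f_x)+\Psi(f_y)|\le\min(K_x,K_y)\,|f_x+f_y|.$$
Since $|\Psi(f_x)|=1$ on $U$, the computation leading to (2) gives
$$qs\le\mathcal E(\Psi\circ f)\le\frac{\pi^2D}{2k^2}\sum_xw_xK_x^2\le(1+O(1/k))\frac{\pi^2Ds}{2k^2}.$$
Hence $D\ge2-O(1/k)$. Lemma 5 then gives $s\ge k-O(1)$, so $u=O(1)$.

### Step 2. Every vertex is at graph distance $o(k)$ from $C$

Fix a vertex $x$. We first check that $d_x\ge k^{-2}$. In type 2, $d_x\ge q\ge4/k^2$. In type 1, adding $x$ to an optimal set for $G-x$ gives $\tau(G)\le\tau(G-x)+2w_xd_x$. Thus $2w_xd_x\ge2-2(k-w_x)^2/k^2\ge2w_x/k$.

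Let $L_j$ be the set of vertices at graph distance $j$ from $x$. Put $m_j=w(L_j)$ and $b_r=m_0+\dots+m_r$. The sets $L_j$ with $j\le k/4$ are independent. We claim that
$$b_{2r}^2\ge\frac{r^3b_r}{2k^2}\qquad\text{for integers }2\le r\le k/8.\tag{6}$$

In type 1, choose $j$ with $r<j<2r$ and $m_{j-1}+m_j+m_{j+1}\le6b_{2r}/r$. Then
$$\operatorname{vol}(L_j)\le m_j(m_{j-1}+m_{j+1})\le9b_{2r}^2/r^2.$$
Let $H=G-(L_0\cup\dots\cup L_{j-1})$. Deleting $L_j$ together with an optimal set for $H$ shows that $\tau(G)\le\operatorname{vol}(L_j)+\tau(H)$. So $\operatorname{vol}(L_j)\ge2-2(k-b_r)^2/k^2\ge2b_r/k$, and (6) follows.

In type 2, at least $r/2$ indices $j\in[r,2r)$ have $m_j+m_{j+1}\le4b_{2r}/r$, and hence $m_jm_{j+1}\le4b_{2r}^2/r^2$. Let $g_j$ decrease from $1$ to $0$ in equal steps across exactly these gaps. The function equal to $(-1)^jg_j$ on $L_j$ for $j\le 2r$, and to zero elsewhere, has $\mathcal E\le8b_{2r}^2/r^3$. It also has $\mathcal E\ge qb_r\ge4b_r/k^2$. This proves (6).

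Starting from $b_2\ge d_x\ge k^{-2}$, inequality (6) gives $b_r\ge r^3/(128k^2)$ for all powers of two with $2\le r\le k/4$. By Step 1, $b_r>u$ for some $r=O(k^{5/6})$. The ball of this radius about $x$ meets $U$, as required.

### Step 3. There is an $m$-layering with $B=\emptyset$ and $k-o(k)\le m\le k$

We first compare the two metrics on $\widetilde G$. Take a $\varrho$-shortest path between distinct vertices $v,v'$, and put $h=\min\{k,\operatorname{dist}(v,v')\}$. Choose vertices on this path at graph distances $0,\dots,h-1$ from $v$.

Each vertex of $\widetilde G$ is adjacent to at most two of the chosen vertices, so their degrees sum to at most $4k$. At least half of them have degree at most $8k/h$. As $D\ge1$, each such vertex $y$ has $t_y\ge h/(8k)$, and it contributes at least $t_y/2$ to the length of the path. Therefore
$$\varrho(v,v')\ge h^2/(32k).\tag{7}$$

By Step 2, every vertex of $\widetilde G$ is within $\varrho$-distance $o(k)$ of $\widetilde C$. Hence $|F|=1+o(1)$ on all vertices. If $|F(v)-F(v')|=o(1)$, then nearest points of $\widetilde C$ to $v$ and $v'$ are $o(k)$ apart, by Lemma 6. So $\varrho(v,v')=o(k)$, and (7) gives
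$$|F(v)-F(v')|=o(1)\quad\Longrightarrow\quad\operatorname{dist}(v,v')=o(k).\tag{8}$$

For an oriented edge $xy$ with lift $vv'$, define $\omega_{xy}=\frac1\pi\arg(F(v')/F(v))$, using the principal argument. This is $O(1/k)$. Since $F(\bar v)=-F(v)$, it is independent of the lift, and $e^{\mathrm i\pi\omega(W)}=(-1)^{|W|}$ for closed walks. So $\omega$ is a winding function.

Let $W$ be a closed walk with $\omega(W)>0$. Traverse it repeatedly, and cut the resulting walk greedily into pieces with $\omega$-sum in $[1,1+O(1/k)]$. If a piece lifts to a walk from $v$ to $v'$, then $F(v')=F(\bar v)+o(1)$. By (8) and $\operatorname{dist}(v,\bar v)\ge k$, the piece has at least $k-o(k)$ steps.

Letting the number of traversals tend to infinity gives $|W|\ge(k-o(k))\,\omega(W)$, uniformly in $W$. Lemma 8 with $J=\emptyset$ supplies the layering.

### Step 4. Passing to $k$ layers

For any layering, put
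$$X_i=w(V_i),\qquad Y_i=(X_{i-1}+X_{i+1})/2 .$$
Then $\sum X_i=\sum Y_i=k$ and $(e_{i-1}+e_i)/2\le X_iY_i$.

For the layering of Step 3, Lemma 7, criticality and $kq\le\sigma$ give $\Gamma\ge1-o(1)$. Also $a_i=\operatorname{vol}(V_i)/2\le X_iY_i$. Hence
$$\sum_i\Big[(X_i-1-\log X_i)+(Y_i-1-\log Y_i)+\log\frac{X_iY_i}{a_i}\Big]=2(k-m)-m\log\Gamma\le o(k).$$
All three terms in the bracket are nonnegative. So all but $o(k)$ indices are *good*, meaning that $X_i\le1.01$ and $\operatorname{vol}(V_i)\ge1.98$.

Call $i\in\{1,4,7,\dots\}$ with $i\le m-2$ a *window* if $i-2,\dots,i+2$ are all good. There are at least $k/4$ windows. Put
$$J=\{x:d_x\le1.8\},\qquad\varepsilon=8(k-m)/k=o(1).$$

**If $i$ is a window, then any $x\in V_{i-1}\setminus J$ and $x'\in V_{i+1}\setminus J$ have a common neighbour in $V_i\setminus J$.** Indeed, each has neighbours of weight at least $0.79$ in $V_i$, so their common neighbours there have weight at least $0.57$. On the other hand,
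$$1.98\le\operatorname{vol}(V_i)\le2.02\cdot1.01-0.22\,w(J\cap V_i),$$
so $w(J\cap V_i)<0.28$.

Now redefine $\omega$ to be $1/m$ on edges directed from $V_i$ to $V_{i+1}$, and $-1/m$ on their reverses. This is a winding function. We claim that every closed walk satisfies
$$k\,\omega(W)\le|W|+\varepsilon|W|_J.\tag{9}$$

We use induction on $j=\omega(W)$. The claim is trivial for $j\le0$. If $j=1$, then $W$ is odd, so $|W|\ge k$.

Let $j\ge2$. Start $W$ in $V_0$ and lift the layer index to an integer height, which goes from $0$ to $jm$ in steps of $\pm1$. For each window $i$ and each $0\le l<j$, consider the first visit to height $lm+i+1$. The two preceding heights are $lm+i-1$ and $lm+i$, in that order. Call these three visits a *passage* through the window. Different passages occupy disjoint times.

Suppose that some window has two passages $xyx'$ and $\hat x\hat y\hat x'$ that avoid $J$, with indices $l<\hat l$. Replace them by two-step paths from $x$ to $\hat x'$ and from $\hat x$ to $x'$, through $V_i\setminus J$. This splits $W$ into two closed walks with windings $\hat l-l$ and $j-(\hat l-l)$, both between $1$ and $j-1$. The total numbers of steps and of visits to $J$ are unchanged. So (9) follows by induction.

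Otherwise, at least $j-1$ passages through each window meet $J$. Then
$$|W|+\varepsilon|W|_J\ge jm+\varepsilon(j-1)k/4=jm+2(j-1)(k-m)\ge jk .$$
This proves (9). By Lemma 8, $G$ has a $k$-layering with $B\subseteq J$ and $w(B)\le\varepsilon w(J)$.

### Step 5. Conclusion

All notation now refers to this $k$-layering. Lemma 7 and criticality give $\Gamma\ge1$. Also
$$\sum_iz_i=7\operatorname{vol}(B)\le13\varepsilon w(J).$$
Put $\mu_i=w(J\cap V_i)\le X_i$. We claim that
$$\log a_i\le X_i+Y_i-2-10^{-4}\mu_i+24z_i.\tag{10}$$
Drop the index $i$, and recall that $a\le XY+3z$. There are three cases.

- Suppose $X,Y\in[0.95,1.05]$. The definition of $J$ gives $a\le(X-\mu)Y+0.9\mu+3z\le XY-0.05\mu+3z$. So $\log a\le\log(XY)+(3z-0.05\mu)/(XY)$, which implies (10).
- Suppose $XY\le e^{-2}$. Then $\log a\le-2+3e^2z$, which implies (10) since $\mu\le X$.
- Otherwise $\log a\le\log(XY)+3e^2z$, and $(X,Y)\notin[0.95,1.05]^2$. The quantity $X+Y-2-\log(XY)$ is then at least $10^{-3}$, and it is at least $X/2$ when $X\ge10$. So it is at least $10^{-4}\mu$, and (10) holds.

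Summing (10) over $i$ gives
$$0\le k\log\Gamma\le-(10^{-4}-312\varepsilon)\,w(J).$$
Since $\varepsilon=o(1)$, this forces $J=\emptyset$ for large $k$. Thus $B=\emptyset$, there are no long edges, and
$$0\le\sum_i\log a_i\le\sum_i\log(X_iY_i)\le\sum_i(X_i+Y_i-2)=0 .$$
Equality holds throughout. So every class has weight $1$, and consecutive classes are completely joined. Hence $G$ is a balanced blow-up of $C_k$. This proves Proposition 9 and Theorem 1. ∎
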